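\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newcommand\cA{\mathcal A}\newcommand\cG{\mathcal G}\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}\newcommand\cO{\mathcal O}\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}\newcommand\cY{\mathcal Y}\newcommand\cZ{\mathcal Z}
\newcommand\GG{\mathbb G}\newcommand\ZZ{\mathbb Z}\newcommand\FF{\mathbb F}
\newcommand\fg{\mathfrak g}\newcommand\fm{\mathfrak m}\newcommand\fq{\mathfrak q}
\newcommand\git{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
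\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the stabilizers for which Artin stacks have \'etale slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all affine algebraic group schemes $G$ over an algebraically closed field such that every Artin stack with affine diagonal is \'etale locally a quotient by $G$ at its closed points with stabilizer $G$. In characteristic zero these are the reductive groups. In characteristic $p$ the answer is a Tate cohomology condition, which is also met by groups that are neither linearly reductive nor finite. For every group that is not geometrically reductive, we construct a stack with no representable \'etale chart by any quotient stack at a point with that stabilizer. We answer a question of Alper on stacks with finite inertia in the negative. Finally, we prove Luna's linearization theorem for smooth stacks with reductive stabilizer when $p$ is large relative to the stabilizer and its tangent representation.
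\end{abstract}

\maketitle

\section{Introduction}

Can an Artin stack be described, around a point, as the quotient of a scheme by the automorphism group of that point? We find the exact list of groups for which the answer is always yes.

Let $k$ be an algebraically closed field of characteristic $p\ge0$. An \emph{algebraic group} is an affine group scheme of finite type over $k$, possibly non-reduced. It is \emph{geometrically reductive} if $G^0_{\rm red}$ is reductive. A \emph{pointed stack} $(\cX,x)$ is a quasi-separated Artin stack of finite type over $k$ with a closed point $x$, and we call $G_x$ its stabilizer. A \emph{slice} is a representable \'etale morphism
\[
([W/G_x],w)\longrightarrow(\cX,x)
\]
that induces an isomorphism of stabilizers at $w$, where $W$ is an affine $G_x$-scheme and $w\in W(k)$ is a fixed point.

Alper \cite{Alp10} conjectured that slices exist when $G_x$ is linearly reductive, and proved this on all infinitesimal neighborhoods of $x$. The conjecture extends theorems of Luna \cite{Lun73} and of Abramovich, Olsson and Vistoli \cite{AOV08}. It was proved by Alper, Hall and Rydh \cite{AHR20,AHR19}.

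Linear reductivity is not necessary, because Deligne--Mumford stacks have slices even when $p$ divides the order of the stabilizer. Alper asked whether geometric reductivity suffices, and whether finite inertia suffices \cite[\S1 and \S3.1]{Alp10}. See also \cite[Question 1.9]{AHR20}. In the other direction, he gave an example with stabilizer $\GG_a$ that has no slice. Our main result gives the necessary and sufficient condition.

\begin{theorem}\label{main}
For an algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every pointed stack with affine diagonal and stabilizer $G$ has a slice.
\item[(ii)] The group $G^0$ is linearly reductive and, if $p>0$, then
\[
\widehat H^i\bigl(P,X^*(G^0)\bigr)=0\qquad\text{for all }i\in\ZZ.
\]
Here $P$ is a Sylow $p$-subgroup of $G/G^0$ and $\widehat H$ denotes Tate cohomology.
\end{enumerate}
If $G$ is geometrically reductive, they are also equivalent to:
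\begin{enumerate}
\item[(iii)] For every $n$ and every finite dimensional representation $V$ of $\GL_n$, the stack $[V/\GL_n]$ has a slice at each closed orbit with stabilizer $G$.
\end{enumerate}
\end{theorem}

In characteristic $p$, the two previously known cases are those where $P$ or $X^*(G^0)$ is trivial. There are many others. For example, slices always exist for the normalizer of a maximal torus in $\GL_p$, although they can fail to exist for the normalizer in $\GL_{p+1}$. They can also fail for $\alpha_p$, for $\mu_p\times\ZZ/p$, and for every connected reductive group that is not a torus. By (iii), these failures already occur in linear representations.

We also determine the groups for which Alper's formal theorem holds (Theorem \ref{formal}). The only additional groups are those in characteristic zero with one-dimensional unipotent radical.

When there is no slice, one can still hope for a presentation by a larger group. A \emph{quotient stack} will mean the quotient of an algebraic space by any algebraic group. The next theorem rules out such presentations for every stabilizer that is not geometrically reductive.

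\begin{theorem}\label{nonred}
Let $G$ be an algebraic group that is not geometrically reductive. There is a pointed stack $(\cX,x)$ with separated diagonal, affine stabilizers and $G_x\cong G$, such that $x$ is not in the image of any representable \'etale morphism from a quotient stack. For $G=\GG_a$ one can take $\cX$ smooth.
\end{theorem}

For stacks with separated diagonal and affine stabilizers, the charts of Alper, Hall and Rydh can be taken representable \cite[Theorem 1.5]{AHHR24}. So in characteristic zero, Theorem \ref{nonred} is an exact converse to their theorem.

Theorem \ref{main} answers Alper's question on finite inertia when the group is constant. In \cite{AOV08} the group may vary over the coarse space. Even with that freedom, and even if the group may be larger than the stabilizer, the answer is negative.

\begin{theorem}\label{finite}
Let $p\ge3$. There is a smooth Artin stack $\cX$ with finite inertia over the Witt vectors of $k$, and a point $x\in\cX(k)$, with the following property. No \'etale neighborhood of $x$ that preserves the stabilizer at $x$ has the form $[Y/\Gamma]$, where $\Gamma$ is a flat, separated, quasi-finite, finitely presented group scheme over some base $B$, acting on an algebraic space $Y$ over $B$.
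\end{theorem}

Theorem \ref{main} places no restriction on the tangent representation. If we restrict it, Luna's theorem holds for smooth stacks with reductive stabilizers in characteristic $p$.

\begin{theorem}\label{luna}
Let $p>0$ and let $(\cX,x)$ be a smooth pointed stack with affine diagonal. Suppose that $G=G_x$ is smooth, that $G^0$ is reductive, and that $p\nmid|G/G^0|$. Let $N$ be the tangent space at $x$. Suppose that $\fg=\Lie G$, $N$ and all $\Sym^nN^\vee$ have good filtrations as $G^0$-modules. Then there are an affine \'etale neighborhood $S\to N\git G$ of the origin and a slice
\[
[(N\times_{N\git G}S)/G]\longrightarrow\cX ,
\]
which is an affine morphism.

The good filtration hypothesis holds if $\dim N<p$ and $\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for all dominant weights $\lambda$ of $N\oplus\fg$ and all positive roots $\alpha$.
\end{theorem}

\begin{remark}
Slice theorems in characteristic $p$ were proved for actions on affine varieties by Bardsley and Richardson \cite{BR85}, under separability and splitting hypotheses. Balaji, Deligne and Parameswaran \cite{BDP17} treated representations of low height. Theorem \ref{luna} assumes no quotient presentation. Its proof follows that of \cite[Theorem 1.2]{AHR20}, along the lines proposed by Alper, Hall and Lim \cite{AHL23}.
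\end{remark}

\begin{remark}
Alper and Halpern-Leistner conjecture that charts $[\Spec A/\GL_n]$ exist at closed points with reductive stabilizer \cite[Conjecture 6.15]{AH26}. We do not address that conjecture in general. Theorem \ref{main} shows that $\GL_n$ cannot be replaced in it by the stabilizer.
\end{remark}

\section{Background}

For a pointed stack with stabilizer $G$, let $\fm$ be the ideal of the closed substack $BG\subset\cX$. Let $\cX_n$ be the closed substack defined by $\fm^{n+1}$. When $G$ is smooth, the tangent space is $N=(\fm/\fm^2)^\vee$.

A slice identifies $\cX_1$ with the first neighborhood of $w$ in $[W/G]$. Therefore \emph{if a slice exists, then $BG\subset\cX_1$ admits a retraction}.

\subsection{Deformation theory}
Write $L$ for the cotangent complex of $BG$ over $k$. An embedding of $G$ in a smooth algebraic group $\Gamma$ gives
\begin{equation}\label{cot}
L\simeq\bigl[\,\Omega_{\Gamma/G}|_e\longrightarrow(\Lie\Gamma)^\vee\,\bigr],
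\end{equation}
a complex of finite dimensional $G$-modules in degrees $0$ and $1$. Hence $\Ext^i(L,M)=H^i(G,L^\vee\otimes M)$ commutes with filtered colimits in $M$. If $G$ is smooth, then $L\simeq\fg^\vee[-1]$.

\begin{prop}[{\cite[Theorem 1.5]{Ols06}}]\label{olsson}
Let $\cZ\subset\cZ'$ be a square-zero extension of Artin stacks over $k$ with ideal $I$, and let $f:\cZ\to\cY$ be representable. The obstruction to extending $f$ to $\cZ'$ lies in $\Ext^1(Lf^*L_{\cY/k},I)$. If it vanishes, the isomorphism classes of extensions form a torsor under $\Ext^0(Lf^*L_{\cY/k},I)$.
\end{prop}

For split square-zero extensions, this identifies the extensions of $f$ with $\Ext^0$, functorially in $I$. An extension of an affine morphism across a nilpotent thickening is again affine.

\subsection{Results on stacks}

\begin{thm}[{\cite[Theorem 1.1]{AHR20}}]\label{ahr}
Let $(\cX,x)$ be a pointed stack with affine diagonal, and let $H\subset G_x$ be a linearly reductive open subgroup. There is an affine \'etale morphism $[\Spec A/H]\to\cX$ whose fiber over $BG_x$ is $BH$, given by a fixed point of $\Spec A$.
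\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{AHHR24}}]\label{push}
Let $\cZ\subset\cY$ be a closed immersion and $\cZ\to\cZ'$ an affine morphism of quasi-separated Artin stacks. The pushout $\cX$ exists among quasi-separated Artin stacks and is geometric. That is, $\cZ'\to\cX$ is a closed immersion, $\cY\to\cX$ is affine, and $\cO_\cX=\cO_{\cZ'}\times_{\cO_\cZ}\cO_\cY$. For affine schemes, $\cX$ is the spectrum of the fiber product of rings.
\end{thm}

Thus the ideal of $\cZ'$ in $\cX$ is the direct image of the ideal of $\cZ$ in $\cY$, and $\cY\smallsetminus\cZ\cong\cX\smallsetminus\cZ'$.

\begin{thm}\label{approx}
A quasi-compact, quasi-separated Artin stack over $k$ is an inverse limit of finitely presented $k$-stacks $\cX_\lambda$ with affine transition maps \cite[Corollary C]{Ryd23}. If it has affine stabilizers, or separated diagonal, then so does $\cX_\lambda$ for all large $\lambda$ \textup{(\cite[Theorem 2.8]{HR15}, \cite[Theorem C]{Ryd15})}.
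\end{thm}

Suppose a smooth group with reductive identity component acts on an affine scheme $U$. Then invariant functions separate disjoint closed invariant subsets \cite{Ses77}. If the stabilizers are finite, then $[U/G]$ has finite inertia. If they are trivial, then $[U/G]$ is an affine scheme \cite[Theorems 8.3.2 and 4.3.1]{Alp14}.

\subsection{Good filtrations}\label{good}
A module over a connected reductive group is \emph{good} if it has a filtration whose quotients are induced modules $H^0(\lambda)$. We use the following facts from \cite[II.4]{Jan03}.
\begin{enumerate}
\item Good modules are closed under extensions, direct summands, cokernels of injections, and tensor products. The last is the theorem of Donkin and Mathieu.
\item If $E$ is a Weyl module and $M$ is good, then $\Ext^i(E,M)=0$ for $i>0$. In particular $M$ has no higher cohomology.
\item If $M$ is finite dimensional and $\lambda+\mu$ is dominant for every weight $\mu$ of $M$, then $H^0(\lambda)\otimes M$ is good. This follows from Kempf vanishing and the tensor identity.
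\end{enumerate}
The use of (3) to kill cohomology goes back to \cite{CPSK77}.

\section{Formal quotient structure}

\subsection{A cohomological criterion}

\begin{prop}\label{crit}
For an algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every pointed stack with affine diagonal and stabilizer $G$, the inclusion $BG\subset\cX_1$ has a retraction.
\item[(b)] $\Ext^1(L,M)=0$ for every $G$-module $M$.
\item[(c)] Every affine morphism $\cZ\to BG$ extends across every square-zero extension of $\cZ$ over $k$.
\item[(d)] For every pointed stack with stabilizer $G$, there are compatible isomorphisms $\cX_n\cong[U_n/G]$, with $U_n$ local artinian.
\end{enumerate}
\end{prop}

\begin{proof}
If $f$ is affine, then $\Ext^1(Lf^*L,I)=\Ext^1(L,f_*I)$. So (b) implies (c) by Proposition \ref{olsson}. Extending the identity of $BG$ to each $\cX_n$ in turn shows that (c) implies (d), as in \cite{Alp10}. Clearly (d) implies (a).

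Assume (a), and let $0\to M\to M'\to M''\to0$ be an exact sequence of finite dimensional $G$-modules. Write $\cZ(M)=[\Spec(k\oplus M)/G]$ for the split square-zero extension. A class $\xi\in\Ext^0(L,M'')$ defines a retraction $r_\xi:\cZ(M'')\to BG$, which is affine. Let $\cX$ be the pushout of $\cZ(M'')\subset\cZ(M')$ along $r_\xi$.

The stack $\cX$ is a square-zero extension of $BG$ by $M$. It is therefore of finite type with affine diagonal, and it has a retraction by (a). The composite $\cZ(M')\to\cX\to BG$ extends $r_\xi$, so $\xi$ lifts to $\Ext^0(L,M')$.

It follows that $\Ext^1(L,M)\to\Ext^1(L,M')$ is injective for every inclusion $M\subset M'$ of finite dimensional modules. Embed $M$ in an injective module $J$ and pass to the colimit. Then $\Ext^1(L,M)$ injects into $\Ext^1(L,J)=\Hom(H^{-1}(L),J)=0$. Taking colimits once more gives (b) for all $M$.
\end{proof}

If (b) holds and $H\subset G$ is a subgroup with $G/H$ affine, then adjunction gives
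\begin{equation}\label{restrict}
\Ext^1_H(L|_H,M)=0\qquad\text{for every $H$-module }M.
\end{equation}

\subsection{Groups with diagonalizable identity component}\label{diag}
Let $p>0$ and suppose that $\Delta=G^0$ is diagonalizable. Put $Q=G/\Delta$ and $\Lambda=X^*(\Delta)$. Choose generators $\chi_1,\dots,\chi_r$ of $\Lambda$, with $r\ge1$.

The representation of $G$ induced from $\bigoplus\chi_i$ is a sum of lines indexed by $Q\times\{1,\dots,r\}$. The group $G$ permutes these lines through translation on $Q$, and $\Delta$ acts on the line $(1,i)$ by $\chi_i$. This gives an embedding
\[
G\subset\Gamma:=T_0\rtimes Q,\qquad T_0=(\GG_m^r)^Q,\qquad G\cap T_0=\Delta .
\]
Let $T_1=T_0/\Delta\cong\Gamma/G$ and $\Lambda_j=X^*(T_j)$. We have an exact sequence of $\ZZ Q$-modules
\[
0\to\Lambda_1\to\Lambda_0\to\Lambda\to0,
\]
with $\Lambda_0$ free. Call a torus with $Q$-action \emph{induced} if its character lattice is free over $\ZZ Q$.

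\begin{lem}\label{tate}
Condition \textup{(b)} holds for $G$ if and only if $\widehat H^*(P,\Lambda)=0$. In that case there are an induced torus $T_2$ and equivariant homomorphisms $T_1\to T_2\to T_1$ whose composite is multiplication by an integer $n$ prime to $p$.
\end{lem}

\begin{proof}
By \eqref{cot}, $L\simeq[\Lambda_1\otimes k\to\Lambda_0\otimes k]$, with $G$ acting through $Q$. Taking $\Delta$-invariants is exact, and $\Lambda_0\otimes k$ is free over $kQ$. Hence
\[
\Ext^1(L,M)=\Ext^1_{kQ}(\Lambda_1\otimes k,M^\Delta).
\]
So (b) says that $\Lambda_1/p$ is projective over $\FF_pQ$, or equivalently free over $\FF_pP$. By \cite[IX, Theorem 6]{Ser79} this is equivalent to $\widehat H^*(P,\Lambda_1)=0$. Since $\Lambda_0$ is free, that is equivalent to $\widehat H^*(P,\Lambda)=0$.

For the second statement, choose an exact sequence $0\to K\to(\ZZ Q)^m\to\Lambda_1\to0$. Its class lies in the finite group $H^1(Q,\Hom(\Lambda_1,K))$. The reduction of this group modulo $p$ injects into $\Ext^1_{\FF_pQ}(\Lambda_1/p,K/p)=0$. So the class is killed by some $n$ prime to $p$, and multiplication by $n$ on $\Lambda_1$ factors through $(\ZZ Q)^m$. Now dualize.
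\end{proof}

\subsection{The formal classification}

\begin{thm}\label{formal}
If $p>0$, the conditions of Proposition \ref{crit} hold if and only if $G$ satisfies Theorem \ref{main}\textup{(ii)}. If $p=0$, they hold if and only if $\dim R_u(G)\le1$.
\end{thm}

\begin{proof}
Let $p=0$. Then $\Ext^1(L,M)=H^2(G,\fg\otimes M)$, and $G$ has cohomological dimension at most $\dim R_u(G)$. This gives (b) when $\dim R_u(G)\le1$. Otherwise $R_u(G)$ contains a subgroup $H\cong\GG_a^2$, and $G/H$ is affine. The group $H^2(H,\fg)$ is isomorphic to the coinvariants $\fg_H$, which are nonzero. So \eqref{restrict} fails.

Let $p>0$. By Lemma \ref{tate}, it is enough to show that (b) and (c) force $G^0$ to be diagonalizable.

\emph{Step 1: $G^0_{\rm red}$ is a torus.} If not, $G$ contains $\GG_a$, and so contains $H=\alpha_{p^r}$ for every $r$. Representations of $H$ are modules over a local algebra of dimension $p^r$. Let $F\to L|_H$ be a minimal free resolution over this algebra.

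By \eqref{restrict}, $\Hom(F^{-1},k)=\Ext^1_H(L|_H,k)=0$. Thus $F^{-1}=0$. Since $L$ has cohomology only in degrees $0$ and $1$, minimality now gives $F=[F^0\to F^1]$. Comparing Euler characteristics with \eqref{cot}, we find
\[
\dim G=\dim_kF^1-\dim_kF^0\equiv0\pmod{p^r}.
\]
This cannot hold for all $r$, because $\dim G>0$.

\emph{Step 2: $G$ does not contain $\alpha_p$.} Suppose $\iota:\alpha_p\hookrightarrow G$. Let $\cH$ be the kernel of $y\mapsto y^p-ty$ on $\GG_a$ over $R=k[t]$. It is finite and flat, with fiber $\alpha_p$ at $t=0$ and \'etale fibers elsewhere. Let $D$ be the local ring at $\iota$ of the finite type $R$-scheme $\Hom(\cH,G_R)$. We claim that $t$ is not nilpotent in $D$.

Put $R_n=R/(t^{n+1})$. The morphism $B\alpha_p\to BG$ is affine, so by (c) it extends to $B\cH_{R_n}\to BG$. Composing with $\Spec R_n\to B\cH_{R_n}$ gives a $G$-torsor over $R_n$, trivialized modulo $t$. Let $C_n$ be the local ring of this torsor at the resulting $k$-point.

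The torsor is trivial over $C_n$. We therefore get a homomorphism $\cH_{C_n}\to G_{C_n}$ reducing to $\iota$, and hence an $R$-algebra map $D\to C_n$. As $C_n$ is faithfully flat over $R_n$, we have $t^n\ne0$ in $C_n$. This proves the claim.

Choose a quotient domain $D'$ of $D$ in which $t\ne0$. The universal homomorphism $\cH_{D'}\to G_{D'}$ is a closed immersion by Nakayama's lemma. It lands in $G^0$, because $\cH_{D'}$ is connected. Over an algebraic closure $\Omega$ of the fraction field of $D'$, it gives an element of order $p$ in $G^0(\Omega)$. This contradicts Step 1.

Finally, a connected algebraic group with no subgroup $\alpha_p$ is diagonalizable \cite[IV, \S3, 3.7]{DG70}.
\end{proof}

\begin{remark}
Consider the degeneration of $\GG_m$ to $\GG_a$ in \cite[\S3.2]{Alp10}. In characteristic zero, its infinitesimal neighborhoods are quotients by $\GG_a$, contrary to a statement made there. The conclusion that it has no \'etale slice is correct, and we generalize it in Section \ref{pf1}.
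\end{remark}

\section{\'Etale local quotient structure}

\subsection{Construction of slices}

\begin{prop}\label{construct}
Let $p>0$ and let $G$ satisfy Theorem \ref{main}\textup{(ii)}. Then every pointed stack $(\cX,x)$ with affine diagonal and stabilizer $G$ has a slice that is an affine morphism.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{diag}. We extend the tautological torsor on $BG$ to an \'etale neighborhood, first as a $Q$-torsor, then as a $\Gamma$-torsor, and last as a $G$-torsor.

\emph{Step 1: the $Q$-torsor.} We use the fiber power construction familiar for Deligne--Mumford stacks \cite[\S6]{LMB00}. Theorem \ref{ahr} gives an affine \'etale morphism $\cW=[\Spec A/\Delta]\to\cX$. Its fiber over $BG$ is the $Q$-torsor $B\Delta\to BG$.

Form the fiber product over $\cX$ of copies of $\cW$ indexed by $Q$. Let $\cZ$ be the open and closed substack where the coordinates are pairwise distinct. The group $Q$ acts freely on $\cZ$ over $\cX$ by $(y_q)_q\cdot h=(y_{hq})_q$. Let $\pi:\cZ\to\cX'$ be the quotient. Then $\cX'\to\cX$ is affine and \'etale.

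The map $y\mapsto(yq)_q$ embeds $B\Delta$ equivariantly as an open and closed substack of $\cZ\times_\cX BG$. Passing to the quotient lifts $BG\subset\cX$ to a closed substack $BG\subset\cX'$ with $\pi^{-1}(BG)=B\Delta$. The projection $\cZ\to\cW$ to the coordinate $q=1$ is affine. Hence $\cZ=[\Spec B/\Delta]$, and $B\Delta\subset\cZ$ is given by a fixed point.

For a torus $T$ with $Q$-action, let $T'=(\cZ\times T)/Q$ be its twist over $\cX'$. If $T=(\GG_m^m)^Q$ is induced, then $T'=\pi_*\GG_m^m$. In that case a $T'$-torsor is the same as $m$ line bundles on $\cZ$, and a section is the same as a trivialization of these line bundles. This description commutes with base change.

\emph{Step 2: the $\Gamma$-torsor.} A $\Gamma$-torsor $E$ with an identification $E/T_0=\cZ$ is the same as a $T_0'$-torsor. Over $BG$, the $\Gamma$-torsor induced by the tautological $G$-torsor corresponds to the line bundles $\chi_1,\dots,\chi_r$ on $B\Delta$. The same characters define line bundles on $[\Spec B/\Delta]$. So this torsor extends to a $\Gamma$-torsor $E\to\cX'$.

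There are affine morphisms
\[
E\longrightarrow(\Spec B\times\GG_m^r)/\Delta\longrightarrow\GG_m^r/\Delta .
\]
The last term is a torus, because the $\chi_i$ generate $\Lambda$. Therefore $E$ is an affine scheme.

\emph{Step 3: the $G$-torsor.} Reductions of $E$ to $G$ are sections of $Y=E/G\to\cX'$. Since $E/\Delta\to\cZ$ is a $Q$-equivariant $T_1$-torsor, $Y$ is a $T_1'$-torsor. It has a tautological section $y$ over $BG$.

Push $Y$ out along the maps $T_1\to T_2\to T_1$ of Lemma \ref{tate}, to get $Y\to Y_2\to Y_3$. The composite $Y\to Y_3$ is a torsor under $T_1'[n]$, so it is finite \'etale.

The torsor $Y_2$ consists of line bundles on $\cZ$, and $y$ trivializes them on $B\Delta$. As $\Delta$ is linearly reductive, these trivializations extend to global sections. Replace $\cX'$ by the locus where the norms of these sections are invertible. This is an affine open immersion, and its image contains $BG$. Now $Y_2$ has a section extending the image of $y$, and hence so does $Y_3$.

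Pull back $Y\to Y_3$ along this section. We get a finite \'etale morphism $\cX''\to\cX'$ over which $Y$ has a section. Moreover, $y$ lifts $BG$ to a closed substack of $\cX''$, and there the section equals $y$.

The corresponding $G$-torsor $W\to\cX''$ is closed in the affine scheme $E\times_{\cX'}\cX''$, so $W$ is affine. Its fiber over $BG$ is $\Spec k$. Thus $[W/G]=\cX''\to\cX$ is a slice.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf1}

\begin{proof}
\emph{(ii) implies (i).} Use Theorem \ref{ahr} if $p=0$, and Proposition \ref{construct} if $p>0$.

\emph{(i) implies (ii).} Condition (i) implies Proposition \ref{crit}(a). By Theorem \ref{formal}, it remains to exclude the case where $p=0$ and $G=\GG_a\rtimes H$, with $H$ reductive and acting on $\GG_a$ by a character $\chi$.

Let $\cG=\Spec k[a,u,(1+au)^{-1}]$ be the group scheme over $\Spec k[a]$ with law $u+u'+auu'$. Let $H$ act on $u$ by $\chi$ and on $a$ by $\chi^{-1}$. The stack $\cX=[B\cG/H]$ is smooth of dimension $-\dim H$ and has affine diagonal. Its stabilizer at $a=0$ is $G$. Where $a\ne0$, the stabilizers are isomorphic to the reductive group $\GG_m\times\ker\chi$.

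Suppose $[W/G]\to\cX$ is a slice at $a=0$. Then $W$ is a smooth affine curve. Orbits of $\GG_a$ in $W$ are closed, so $\GG_a$ acts trivially on the component through the fixed point $w$. Every stabilizer on this component therefore contains $\GG_a$ as a normal subgroup. But a general point of the component maps to the locus $a\ne0$, so its stabilizer is open in a reductive group. This is a contradiction.

\emph{(iii) is equivalent to the others.} Clearly (i) implies (iii). Let $G$ be geometrically reductive and suppose (ii) fails, so that $p>0$. By Theorem \ref{formal}, there is a square-zero extension $\cX$ of $BG$ by a finite dimensional module $M$ that has no retraction. We embed $\cX$ in a linear quotient.

Choose $G\subset\GL(V)$. The quotient $\GL(V)/G$ is affine, so induction is exact. The obstruction to extending the vector bundle $V$ to $\cX$ is a class
\[
o\in H^2(G,\End V\otimes M)=H^2(\GL(V),\End V\otimes\ind M).
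\]
It comes from $H^2(\GL(V),\End V\otimes M_1)$ for some finite dimensional submodule $M_1\subset\ind M$. For any representation $E$ of $\GL(V)$, the obstruction to extending $E$ is the image of $o$ under the differential $\End V\to\End E$.

Take $E={\rm St}_r\otimes(k\oplus V)$, where ${\rm St}_r=H^0((p^r-1)\rho)$ is the Steinberg module and $\rho=(\dim V-1,\dots,1,0)$. The representation $E$ is faithful. Its obstruction comes from
\[
\Ext^2_{\GL(V)}\bigl({\rm St}_r,\ {\rm St}_r\otimes\End(k\oplus V)\otimes M_1\bigr).
\]
Since ${\rm St}_r$ is also a Weyl module, this group vanishes for large $r$ by Section \ref{good}.

So $E$ extends to $\cX$. Its frame bundle is a thickening of the affine scheme $\GL(E)/G$, and hence $\cX=[\Spec C/\GL(E)]$. Embed $\Spec C$ equivariantly as a closed subscheme of a representation $V'$ of $\GL(E)$. Then $V'$ has a closed orbit with stabilizer $G$. A slice of $[V'/\GL(E)]$ at that orbit would restrict to a slice of $\cX$, which does not exist. So (iii) fails.
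\end{proof}

\section{Stacks with no local quotient presentation}

\subsection{A cuspidal degeneration}
Let $C\to S$ be the family of projective cubics
\[
y^2+ty=x^3+tx+t .
\]
Its discriminant $-64t^3-27(t^2+4t)^2$ is nonzero in every characteristic. We take for $S$ an open neighborhood of $0$ in $\Spec k[t]$ over which the only singular fiber is the cuspidal cubic $C_0$. The surface $C$ is smooth over $k$. Let $c$ be the cusp.

The smooth locus $\cA=C\smallsetminus\{c\}$ of $C\to S$ is a group scheme with connected fibers, and $\cA_0=\GG_a$. Its translation action extends to $C$ \cite[II.2.7]{DR73}. Put
\[
\cY=[C/\cA].
\]
This is a smooth stack over $k$ with separated diagonal. It consists of the open substack $[\cA/\cA]=S$ and one closed point $y$. That point has codimension two and stabilizer $\GG_a$.

The nodal cubic obstructs Zariski local affine presentations \cite[Example 1.6]{AHR20}. The cusp has only one branch, and for this reason the obstruction below survives \'etale localization.

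\begin{lem}\label{cusp}
Let $\cY'\to\cY$ be representable and \'etale, and let $y'\in\cY'(k)$ lie over $y$. Then $G_{y'}=\GG_a$ acts trivially on the fiber of every vector bundle on $\cY'$.
\end{lem}

\begin{proof}
The algebraic space $C'=C\times_\cY\cY'$ is an $\cA$-equivariant \'etale sheaf of sets on $C$. The point $y'$ gives an element $c'$ of its stalk at $c$.

By equivariance, the sheaf is constant on $\cA_0=C_0\smallsetminus\{c\}$. The punctured strict henselization of $C_0$ at $c$ is connected, so there the germ $c'$ agrees with one constant section over $\cA_0$. The two glue to a section over $C_0$. By proper base change for sheaves of sets \cite[XII, 5.1]{SGA4}, this extends to a section $\sigma$ over $C_{S'}$, for some \'etale neighborhood $S'$ of $0$.

We claim that $\sigma$ is equivariant. The locus of $(a,z)\in(\cA\times_SC)_{S'}$ where $\sigma(a+z)=a\cdot\sigma(z)$ is open, because $C'\to C$ is \'etale. Since $C\to S$ is proper, the set of $a$ for which this holds for all $z$ is also open. On each geometric fiber this set is an open subgroup of a connected group, so it is everything.

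Thus $\sigma$ descends to a $\cY$-morphism $\cY_{S'}\to\cY'$ passing through $y'$. It now suffices to treat a vector bundle $E$ on $\cY_{S'}$. Restrict $E$ to the open substack $S'$ and pull the result back along $\cY_{S'}\to S'$. This bundle is isomorphic to $E$ outside codimension two, and hence everywhere. Stabilizers act trivially on a bundle pulled back from a scheme.
\end{proof}

\subsection{Proof of Theorem \ref{nonred}}

\begin{proof}
A quotient stack carries a vector bundle on which all stabilizers act faithfully. So Lemma \ref{cusp} proves the theorem for $G=\GG_a$.

In general, choose a central subgroup $\GG_a\subset U:=R_u(G^0_{\rm red})$. The quotients $U/\GG_a$, $G^0_{\rm red}/U$ and $G/G^0_{\rm red}$ are affine, so $B\GG_a\to BG$ is affine. Let $\cX_\infty$ be the pushout of $B\GG_a\subset\cY$ along this morphism. It is the union of the closed substack $BG$ and the open substack $S$. Hence it is quasi-compact and has affine stabilizers.

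We check that its diagonal is separated by the valuative criterion. Let $V$ be a valuation ring with fraction field $K$. Let $\xi\in\cX_\infty(V)$, and let $\alpha$ be an automorphism of $\xi$ that is trivial over $K$. Let $J\subset V$ be the ideal of $\xi^{-1}(BG)$. If $J=0$ or $J=V$, then $\xi$ factors through $BG$ or $S$, and $\alpha=1$.

Otherwise, put $V'=\{z\in K:zJ\subset J\}$. This is a localization $V_\fq$, and $J\subset\fq$. The generic point of $\xi$ lifts uniquely to $\cY$. The ideal of $BG$ is an ideal in the direct image of $\cO_\cY$, so this lift extends uniquely over $V'$. By uniqueness, $\alpha|_{V'}$ also lifts to $\cY$, and so it is trivial.

Over $V/\fq$ the point $\xi$ factors through $BG$, and $\alpha$ is generically trivial there. So $\alpha$ is trivial over $V/\fq$ too. Since $V=V_\fq\times_{k(\fq)}V/\fq$, the pushout property in Theorem \ref{push} gives $\alpha=1$.

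Now write $\cX_\infty=\varprojlim\cX_\lambda$ as in Theorem \ref{approx}. For large $\lambda$, the stack $\cX_\lambda$ has separated diagonal and affine stabilizers. Over a fixed $\cX_{\lambda_0}$, the algebra defining $BG$ is of finite type and is a quotient of the colimit of the algebras defining the $\cX_\lambda$. Hence $BG\to\cX_\lambda$ is a closed immersion for large $\lambda$. Fix such a $\lambda$, put $\cX=\cX_\lambda$, and let $x$ be this closed point.

The morphism $\cY\to\cX$ induces the inclusion $\GG_a\subset G$ at $y$. Let $\cX'\to\cX$ be representable and \'etale, with a point $x'$ over $x$. Apply Lemma \ref{cusp} to $\cY\times_\cX\cX'$. It shows that a subgroup $\GG_a\subset G_{x'}$ acts trivially on every vector bundle on $\cX'$. So $\cX'$ is not a quotient stack.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

\begin{proof}
Over the Witt vectors of $k$, let $U$ be the affine space of pairs of binary forms of degree $p$ in $e_1,e_2$, with its action of $\SL_2$. Let $x=(e_1^p,e_2^p)\in U(k)$.

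In the special fiber, pairs of $p$-th powers form a linear subspace, which we identify with the space of $2\times2$ matrices. The orbit map of $x$ is then the Frobenius map of $\SL_2$. So the orbit is closed, and $G_x$ is the Frobenius kernel.

The locus with infinite stabilizers is closed and invariant, and it misses this orbit. Choose an invariant function $h$ that vanishes on that locus and not at $x$. Then $\cX=[U_h/\SL_2]$ is smooth and has finite inertia.

Suppose $[Y/\Gamma]$ is a neighborhood of the stated kind. Then $Y$ is flat and locally of finite type over the Witt vectors. So there are a complete discrete valuation ring $R$ of mixed characteristic and a map $\Spec R\to Y$ whose closed point lies over the marked point. Let $\kappa$ be the residue field of $R$.

The component $\Gamma^0$ of $\Gamma_R$ through the identity is a finite flat group scheme of $p$-power order. Its special fiber contains $(G_x)_\kappa$. After extending $R$, its generic fiber is a constant $p$-group, and so is solvable. The closures of the terms of the derived series are flat normal subgroups with commutative successive quotients. Therefore $\Gamma^0_\kappa$ is solvable, and so is its Lie algebra. But this Lie algebra contains $\mathfrak{sl}_2$, which is perfect for $p\ge3$. This is a contradiction.
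\end{proof}

\section{Luna's \'etale slice theorem in positive characteristic}

Let $G$ and $N$ be as in Theorem \ref{luna}. Put $A=\Sym N^\vee$ and $R=A^G$. Let $\widehat R$ be the completion of $R$ at the origin, and let $\widehat A=A\otimes_R\widehat R$. Write $\cN=[N/G]$ and $\widehat\cN=[\Spec\widehat A/G]$. These two stacks have the same infinitesimal neighborhoods $\cN_n$ of the origin.

\subsection{Coherent completeness}
We need the following case of the coherent completeness conjectured in \cite{AHL23}.

\begin{lem}\label{complete}
If $A$ is good, the functor $c:\Coh(\widehat\cN)\to\varprojlim\Coh(\cN_n)$ is an equivalence.
\end{lem}

\begin{proof}
By the Artin--Rees lemma, the target is abelian and $c$ is exact. If $cF=0$, then the support of $F$ misses the origin. Some invariant then vanishes on the support and not at the origin. It is a unit of the local ring $\widehat R$, so $F=0$. Hence $c$ is faithful.

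Call an object \emph{free} if it has the form $E\otimes\widehat A$, with $E$ a finite dimensional $G$-module. Every coherent sheaf on $\widehat\cN$ is a quotient of a free one. Since $(E\otimes A)^G$ is a finitely generated graded $R$-module, we have
\[
(E\otimes\widehat A)^G=(E\otimes A)^G\otimes_R\widehat R=\prod_n(E\otimes\Sym^nN^\vee)^G .
\]
So $c$ is fully faithful on free objects.

We claim that every compatible system $M=(M_n)$ is a quotient of $cP$ for some free $P$. The module $\gr M=\bigoplus\ker(M_n\to M_{n-1})$ is a finitely generated graded equivariant $A$-module. Resolve it by graded modules $E\otimes A$. By Hilbert's syzygy theorem some syzygy is free over $A$. Filtering that syzygy by the degrees of its generators gives quotients of the same form $E\otimes A$. In all, only finitely many modules $E_j$ occur.

Let $\lambda$ be a multiple of the sum of the positive roots, and put $\nabla=H^0(\lambda)$. For large $\lambda$, the $G^0$-modules $\nabla\otimes E_j$ and $\nabla\otimes M_0^\vee$ are good. By Section \ref{good}, $\nabla\otimes\gr M$ is then good, and so is its tensor product with $\nabla\otimes M_0^\vee$. Therefore
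\[
\Ext^1_{G^0}(E,\gr M)=0,\qquad\text{where }E=\nabla^\vee\otimes\nabla^\vee\otimes M_0 .
\]
As $-w_0\lambda=\lambda$, there is a nonzero $G^0$-map $\nabla^\vee\to\nabla$. It gives a surjection $E\to M_0$. By the vanishing above, this lifts to compatible $G^0$-maps $E\to M_n$. These extend to compatible $G$-maps from the module obtained by inducing $E$ to $G$. Nakayama's lemma now gives the claim.

Next we show that $c$ is full. Let $f:cP\to cF$ with $P$ free, and choose a surjection $P_0\to F$ with $P_0$ free. By the claim, there is a surjection $cP'\to cP\times_{cF}cP_0$ with $P'$ free. Its components come from maps $a:P'\to P$ and $P'\to P_0$. Since $c$ is exact and faithful, $a$ is surjective and the composite $P'\to F$ kills $\ker a$. This gives a map $P\to F$ inducing $f$. For an arbitrary source, write it as a quotient of a free object and use faithfulness again.

Finally, the claim shows that every $M$ is the cokernel of some $cP_1\to cP_0$. So $c$ is essentially surjective.
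\end{proof}

\subsection{Proof of Theorem \ref{luna}}

\begin{proof}
Since $p\nmid|G/G^0|$, Section \ref{good} gives
\begin{equation}\label{van}
H^2(G,\fg\otimes\Sym^nN^\vee)=H^1(G,N\otimes\Sym^nN^\vee)=0\qquad\text{for all }n.
\end{equation}
The case $n=1$ gives a retraction of $\cX_1$, and hence an isomorphism $\cN_1\cong\cX_1$.

As $\cX$ and $BG$ are smooth, there is an exact triangle
\[
N^\vee\longrightarrow L_{\cX/k}|_{BG}\longrightarrow\fg^\vee[-1].
\]
The obstruction to extending a map $\cN_{n-1}\to\cX$ to $\cN_n$ lies in $\Ext^1(L_{\cX/k}|_{BG},\Sym^nN^\vee)$, which vanishes by \eqref{van}. We obtain compatible maps $\cN_n\to\cX$.

By Tannaka duality \cite[Corollary 2.8]{AHR20}, a map from an excellent, coherently complete stack to a noetherian stack with affine stabilizers is the same as a compatible system of maps from its infinitesimal neighborhoods. Lemma \ref{complete} therefore gives a map $\widehat\cN\to\cX$.

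The functor sending an $R$-scheme $S$ to the set of isomorphism classes of maps $\cN\times_RS\to\cX$ is limit preserving. By Artin approximation \cite{Art69}, there are an affine \'etale neighborhood $S$ of the origin and a map
\[
f:\cW=\cN\times_RS\longrightarrow\cX
\]
that restricts to our isomorphism $\cN_1\cong\cX_1$. Both stacks have associated graded algebra $\Sym N^\vee$ at the marked point. So $f$ is an isomorphism on every infinitesimal neighborhood, and it is \'etale at the marked point.

An invariant function separates the marked point from the closed locus where $f$ is not \'etale. After shrinking $S$, we may therefore assume that $f$ is \'etale and $\cW$ is connected.

Let $Y\to\cX$ be a smooth cover by an affine scheme. Since $\cX$ has affine diagonal, $\cW\times_\cX Y$ is the quotient of an affine scheme by $G$. It is \'etale over $Y$, so it has finite stabilizers and hence finite inertia. Thus the relative inertia of $f$ is finite \'etale over $\cW$. It has degree one at the marked point, so it is trivial. Then $\cW\times_\cX Y$ is an affine scheme, and $f$ is affine.

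It remains to check the numerical criterion. By \cite[II.5.6]{Jan03}, the bound on weights implies that every composition factor of $\fg$, $N$ and $N^\vee$ is an induced module. So these three modules are good. For $i\le\dim N<p$, the module $\bigwedge^iN^\vee$ is a direct summand of $(N^\vee)^{\otimes i}$, and so it is good. As in Andersen and Jantzen \cite{AJ84}, the exact Koszul complex
\[
\cdots\to\textstyle\bigwedge^2N^\vee\otimes\Sym^{n-2}N^\vee\to N^\vee\otimes\Sym^{n-1}N^\vee\to\Sym^nN^\vee\to0
\]
now shows by induction on $n$ that $\Sym^nN^\vee$ is good.
\end{proof}

\begin{thebibliography}{AHHR24}

\bibitem[AOV08]{AOV08} D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008), 1057--1091.

\bibitem[Alp10]{Alp10} J. Alper, \emph{On the local quotient structure of Artin stacks}, J. Pure Appl. Algebra \textbf{214} (2010), 1576--1591.

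\bibitem[Alp14]{Alp14} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[AHHR24]{AHHR24} J. Alper, J. Hall, D. Halpern-Leistner and D. Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[AHL23]{AHL23} J. Alper, J. Hall and D. B. Lim, \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.

\bibitem[AHR19]{AHR19} J. Alper, J. Hall and D. Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[AHR20]{AHR20} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[AH26]{AH26} J. Alper and D. Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.

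\bibitem[AJ84]{AJ84} H. H. Andersen and J. C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. \textbf{269} (1984), 487--525.

\bibitem[Art69]{Art69} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BDP17]{BDP17} V. Balaji, P. Deligne and A. J. Parameswaran, \emph{On complete reducibility in characteristic $p$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[BR85]{BR85} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. \textbf{51} (1985), 295--317.

\bibitem[CPSK77]{CPSK77} E. Cline, B. Parshall, L. Scott and W. van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.

\bibitem[DR73]{DR73} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

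\bibitem[DG70]{DG70} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem[HR15]{HR15} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[LMB00]{LMB00} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\bibitem[Ols06]{Ols06} M. Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. \textbf{253} (2006), 25--62.

\bibitem[Ryd15]{Ryd15} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

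\bibitem[Ryd23]{Ryd23} D. Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Ses77]{Ses77} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\end{thebibliography}

\end{document}
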